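# The biaccessibility dimension of polynomials: sharp modulus of continuity and Hölder regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao recently proved that the Hausdorff dimension $D(f)$ of the set of biaccessible angles depends continuously on the polynomial $f$. We determine the optimal modulus of continuity. In every degree, on bounded sets of coefficients, it is $(\log\log(1/\delta))^2/\log(1/\delta)$. We also prove that $D$ is locally Hölder continuous in the coefficients wherever it is positive, with exponent at least a constant multiple of $D$.

## 1. Introduction

Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\ge2$. Let $\|\cdot\|$ be the maximum norm of the non-leading coefficients. For $f\in\mathcal P_d$, let $B(f)\subset\mathbb R/\mathbb Z$ be the set of angles whose external ray is smooth and lands at the same point as another smooth ray. Put
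$$D(f)=\dim_H B(f),\qquad h(f)=D(f)\log d .$$
For postcritically finite $f$, the number $h(f)$ is Thurston's core entropy (see [GT]).

### Previous results

In degree two, continuity of core entropy is due to Tiozzo [T1] and to Dudko and Schleicher, with an appendix by Jung [DS]. Gao and Tiozzo [GT] proved it for critical portraits and for postcritically finite polynomials of every degree. Gao [Ga] proved that $D$ is continuous on all of $\mathcal P_d$. His proof uses compactness and gives no modulus of continuity.

Quantitative results are known when the parameter is an external angle.

- Tiozzo [T2] found the local Hölder exponent for real quadratic angles.
- Hassler and Schleicher [HS] proved Hölder continuity at a large class of non-recurrent quadratic angles.
- Kewarth [Ke] proved that for unicritical portraits with $h>0$ the local Hölder exponent is exactly $h/\log d$. He also showed that it can be smaller for general cubic portraits.
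- Near the quadratic angles of entropy zero, Bruin and Schleicher [BS] bound the dimension between $1/S$ and $\sqrt{7/S}$, where $S$ is an entry of the internal address.

In terms of the *coefficients*, the only moduli of continuity that I know of concern the real quadratic family (Guckenheimer [Gu], Dobbs and Mihalache [DM]). Estimates for angles do not transfer directly to coefficients, because nearby polynomials can have distant critical portraits.

### New results

For $0<\delta\le1/3$ put
$$\omega(\delta)=\frac{(\log\log(1/\delta))^2}{\log(1/\delta)} .$$

**Theorem A.** For all $d\ge2$ and $R>0$ there is $C$ such that
$$|D(f)-D(g)|\le C\,\omega(\delta)$$
whenever $f,g\in\mathcal P_d$, $\ \|f\|,\|g\|\le R$, and $\|f-g\|\le\delta\le 1/3$.

**Theorem B.** For all $d\geq 2$ and $R>0$ there is $c>0$ with the following property. If $f_0\in\mathcal P_d$, $\|f_0\|<R$ and $D(f_0)>0$, then there is $C$ such that
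$$|D(f)-D(g)|\le C\,\|f-g\|^{\,c\,D(f_0)}$$
for all $f,g$ in a neighborhood of $f_0$.

**Theorem C.** For every $d\ge2$ there are $f_*\in\mathcal P_d$ and $c>0$ such that $D(f_*)=0$ and, for all small $\delta$,
$$\sup_{\|g-f_*\|\le\delta}D(g)\ge c\,\omega(\delta).$$

Theorem A contains Gao's theorem, and our proof does not use his results. Theorem C shows that Theorem A is optimal in every degree, and that Hölder continuity can fail where $D=0$. Theorems A and B apply in particular to the core entropy of postcritically finite polynomials.

### Method

Section 3 shows by extremal length that a horseshoe of ray pairs with return time $n$ survives every perturbation of size $e^{-Cn}$, after a bounded number of branches is discarded. The use of conformal strips bounded by ray pairs is taken from [Ga]. The quantitative estimate is new.

Section 4 builds a Markov diagram, in the sense of Hofbauer [Ho] and Buzzi [Bu1], directly from the landing relation. We find in it a set that meets every closed path and has boundedly many vertices at each dyadic scale. (A set meeting every closed path is a "rome" in the sense of [BGMY].) This gives Theorem A.

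Theorem B uses the zeta function of the diagram, following the determinant method of [T1] and the first-return matrices of [Bu2, Ke]. Theorem C comes from the Thue–Morse angle.

## 2. Regular ray pairs

Write $G=G_f$ for the Green function, $\chi=\chi_f$ for the Böttcher map tangent to the identity at infinity, and $\sigma(\theta)=d\theta \bmod 1$. All but countably many rays are smooth. For $z$ in the Julia set, let $\Theta(z)$ be the set of angles of smooth rays landing at $z$.

**Lemma 2.1.** $\dim_H\Theta(z)=0$.

*Proof.* We have $\sigma\Theta(z)\subset\Theta(f(z))$, and critical points in the Julia set are not periodic. So we may replace $z$ by an iterate whose orbit contains no critical point. Then every $\sigma^k$ is injective on $\Theta(z)$ and preserves cyclic order. Hence each digit of the base-$d$ expansion divides $\Theta(z)$ into at most $d$ cyclic intervals. The first $n$ digits therefore take at most $nd$ values on $\Theta(z)$. ∎

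Let $E_f$ be the union of the grand orbits of the following points of the Julia set:

- the critical points;
- the points with $\#\Theta(z)\ge3$;
- the landing points of smooth rays whose angle lies in the grand orbit of $0$ or of a non-smooth angle.

Points of the second kind give disjoint triangles in the unit disc, so $E_f$ is countable.

Let $X=X_f$ be the set of ordered pairs $(\alpha,\beta)$ of distinct angles whose rays are smooth and land at a common point outside $E_f$. Let $\pi$ be the projection to the first angle. By Lemma 2.1,
$$\dim_H\big(B(f)\setminus\pi X\big)=0,\qquad D(f)=\dim_H\pi X. \tag{2.1}$$

We regard angles as numbers in $(0,1)$ and identify them with their base-$d$ expansions. These are unique for the angles occurring in $X$. For a string of digits $a$, let $[a]$ be the open interval of angles beginning with $a$.

A *letter* is a pair of digits. Thus a pair of angles is an infinite sequence of letters, and a finite *word* is a pair $(a,b)$ of digit strings of equal length. A word is *diagonal* if $a=b$, and *off-diagonal* otherwise.

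The set $X$ has the following properties.

- **(X1)** $\sigma X\subset X$. In particular, every element of $X$ has infinitely many off-diagonal letters.
- **(X2)** Two elements of $X$ are either equal as unordered pairs, or disjoint and unlinked.
- **(X3)** For $(\alpha,\beta)\in X$ and each digit $i$, there is exactly one digit $j$ with $(i\alpha,j\beta)\in X$.

Indeed, the landing points involved are not critical and receive exactly two smooth rays, and all lifts of these rays are smooth.

Property (X2) has the following consequence. If $I,J$ are disjoint intervals and $(\alpha,\beta)\neq(\alpha',\beta')$ lie in $X\cap(I\times J)$, then $\alpha\neq\alpha'$, $\beta\neq\beta'$, and
$$\alpha<\alpha'\iff\beta>\beta'. \tag{2.2}$$

## 3. Horseshoes survive exponentially small perturbations

Fix $R$ and let $\mathcal B=\{f\in\mathcal P_d:\|f\|\le R\}$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $d$ and $R$.

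A *horseshoe of length $n$* for $f$ is a set of words $w_1,\dots,w_M$ of length $n$ such that:

- all of them begin with the same off-diagonal letter;
- there is $y\in X_f$ with $vy\in X_f$ for every finite concatenation $v$ of these words.

**Proposition 3.1.** There is $C_1=C_1(d,R)$ with the following property. From any horseshoe of length $n$ for $f\in\mathcal B$ one can delete at most $2^{d+1}+2$ words so that, for every $g\in\mathcal B$ with $\|f-g\|\le e^{-C_1n}$, every infinite concatenation of the remaining words is a pair of distinct angles whose $g$-rays are smooth and land together.

### 3.1. Strips and boxes

Lengths and distances refer to the complete metric $|dz|/(1+|z|)$ unless stated otherwise. There is $L\ge2$ such that every $f\in\mathcal B$ is $L$-Lipschitz on $\mathbb C$, and $\operatorname{dist}(f(z),g(z))\le L\|f-g\|$ for $f,g\in\mathcal B$. Hence
$$\operatorname{dist}(f^n(z),g^n(z))\le L^{n+1}\|f-g\|\qquad(z\in\mathbb C). \tag{3.1}$$

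Fix a horseshoe $w_r=(a_r,b_r)$, $1\le r\le M$, with first letter $(i,j)$. Put $x_r=w_ry$. By (X2) and (2.2), we can number the words so that $a_1<\dots<a_M$ and $b_1>\dots>b_M$.

For $x\in X$, let the *line* $\Lambda(x)$ be the union of its two rays and their landing point. The lines of two distinct pairs $x,x'\in X\cap([i]\times[j])$ bound an open *strip* $U(x,x')$. It reaches infinity along two intervals of angles, its *channels*, one in $[i]$ and one in $[j]$.

A *crossing* of a strip is a path that joins its two boundary lines and otherwise lies in the strip. Every path joining the two lines contains a crossing. For a strip $U$ and large $T$, the set $U^T=U\cap\{G<T\}$ is a Jordan domain.

For $k<r<l$ put
$$U_{kl}=U(x_k,x_l),\qquad V_{kl}^r=U(w_rx_k,w_rx_l).$$
The channels of $V^r_{kl}$ lie in $[a_r]$ and $[b_r]$. So $V_{kl}^r\subset U_{r-1,r+1}$, the strips $V^r_{kl}$ for $k<r<l$ are disjoint, and each separates $\Lambda(x_k)$ from $\Lambda(x_l)$.

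The map $f^n$ sends the boundary of $(V_{kl}^r)^T$ homeomorphically onto the boundary of $U_{kl}^{d^nT}$. By the argument principle it maps the first domain conformally onto the second. Hence
$$f^n:V_{kl}^r\to U_{kl}\ \text{ is a conformal isomorphism.} \tag{3.2}$$

Choose $t_0\ge4$ so large that, for all $f\in\mathcal B$, the Böttcher map is conformal on $\{G>t_0-2\}$, and $|d\log\chi|$ is uniformly comparable to our metric on $\{G\ge t_0-1\}$. For $G(\zeta)\ge t_0$ define the *box*
$$Q(\zeta)=\{z:\ |G(z)-G(\zeta)|<1,\ |\arg(\chi(z)/\chi(\zeta))|<1\}.$$

**Lemma 3.2.** Let $Q$ be a box and $\Omega$ a component of $f^{-N}(Q)$. Then $f^N:\Omega\to Q$ has degree at most $2^{d-1}$. If $N\ge n$, then $\Omega$ meets at most $2^d$ of the lines $\Lambda(x_r)$.

*Proof.* The domains $f^m(\Omega)$, $0\le m<N$, are simply connected. They are disjoint, because $G$ varies on $Q$ by a factor less than $2$. If $f^m(\Omega)$ contains $\nu_m$ critical points, counted with multiplicity, then the degree is $\prod(1+\nu_m)\le2^{d-1}$.

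Let $N\ge n$. Then $f^N$ maps the first rays of all the pairs $x_r$ homeomorphically onto one and the same ray. This ray meets $Q$ in a connected set. So each first ray that meets $\Omega$ contains a preimage in $\Omega$ of one fixed point of that set. Thus at most $2^{d-1}$ first rays meet $\Omega$. The same holds for second rays. ∎

### 3.2. Strips are at most exponentially thin

**Lemma 3.3.** If $l-k\ge2^d$, then $\operatorname{dist}(\Lambda(x_k),\Lambda(x_l))\ge e^{-Cn}$.

*Proof.* A path joining the two lines meets all of $\Lambda(x_k),\dots,\Lambda(x_l)$. Lemma 3.2 therefore gives:

> $(*)$ If $N\ge n$, then the $f^N$-image of a path joining $\Lambda(x_k)$ to $\Lambda(x_l)$ is not contained in a box.

Put $s=t_0d^{-n}$. Let $\mathcal F$ be the family of crossings of $U_{kl}$ whose two endpoints have potential at most $s$. Recall that the modulus of a path family is the infimum of the areas of the Borel conformal metrics that give each path length at least $1$. It is subadditive. We have $\operatorname{mod}\mathcal F<\infty$, since the paths join two disjoint compact sets.

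*Step 1: $\operatorname{mod}\mathcal F\le Cn$.* Let $Z$ be the set of points of potential greater than $sd^{-n}$ on the eight boundary rays of $V_{kl}^{k+1}$ and $V_{kl}^{k+2}$. Let $\mathcal F_1\subset\mathcal F$ consist of the paths that avoid $Z$, and put $\mathcal F_2=\mathcal F\setminus\mathcal F_1$.

A path in $\mathcal F_1$ contains crossings of both substrips, and $f^n$ maps these crossings to members of $\mathcal F$. Take a metric admissible for $\mathcal F$, pull it back to both substrips by (3.2), and divide it by $2$. The result is admissible for $\mathcal F_1$ and has at most half the area. So
$$\operatorname{mod}\mathcal F_1\le\tfrac12\operatorname{mod}\mathcal F .$$

Now consider $\mathcal F_2$. The paths that reach potential $t_0$ cross the annulus $\{t_0-1<G<t_0\}$, so they have modulus at most $2\pi$.

The set $Z\cap\{G\le t_0\}$ is covered by at most $Cn$ arcs $\eta$ of the following kind: for some $1\le N\le2n$, the image $f^N(\eta)$ is a ray segment in $\{t_0\le G\le dt_0\}$ on which $G$ varies by at most $1$. For such an arc, let $Q$ be the box centered at the midpoint of $f^N(\eta)$. Let $\Omega$ be the component of $f^{-N}(Q)$ containing $\eta$.

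No path of $\mathcal F$ lies in $\Omega$. For $N\ge n$ this is $(*)$. For $N<n$ it holds because $G>(t_0-1)d^{-N}>s$ on $\Omega$. So a path of $\mathcal F$ that meets $\eta$ has a subpath in $\Omega$ whose image joins $f^N(\eta)$ to $\partial Q$.

The metric $2|d\log(\chi\circ f^N)|$ on $\Omega$ is therefore admissible for these paths. By Lemma 3.2 its area is at most $16\cdot2^{d-1}$. Summing over the arcs gives $\operatorname{mod}\mathcal F_2\le Cn$. Thus $\operatorname{mod}\mathcal F\le\frac12\operatorname{mod}\mathcal F+Cn$, which proves Step 1.

*Step 2: the distance bound.* Suppose that a path joining the two lines contains a point $z$ with $G(z)\ge s$. By $(*)$ its $f^n$-image leaves $Q(f^n(z))$. So the path has length at least $c_0L^{-n}$, where $c_0=c_0(d,R)>0$.

Now let $\gamma$ join the two lines and have length $\varepsilon<c_0L^{-n}$. Then $\gamma$ lies in the uniformly bounded set $\{G<s\}$, so its Euclidean diameter is at most $C\varepsilon$.

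Consider the Euclidean circles about a point of $\gamma$ with radii between $C\varepsilon$ and $c_0L^{-n}/2\pi$. Each meets both lines, since these are connected and unbounded. So it contains a crossing of $U_{kl}$. This crossing has length less than $c_0L^{-n}$, hence lies in $\{G<s\}$ and belongs to $\mathcal F$. Therefore
$$\operatorname{mod}\mathcal F\ge\frac1{2\pi}\log\frac{c_0L^{-n}}{2\pi C\varepsilon}.$$
By Step 1, $\varepsilon\ge e^{-Cn}$ for a suitable $C$. ∎

### 3.3. Proof of Proposition 3.1

We may assume $M>2^{d+1}+2$. Put $k=2^d+1$ and $l=M-2^d$, and keep the words $w_r$ with $k<r<l$. Write
$$U=U_{1M},\qquad U_*=U_{kl},\qquad V_r=V_{1M}^r\subset U_* .$$
By Lemma 3.3, $\operatorname{dist}(U_*,\partial U)\ge\varepsilon:=e^{-Cn}$. Choose $C_1$ so that $L^{n+1}e^{-C_1n}<\varepsilon/2$ for all $n\geq1$, and let $g$ be as in the statement.

Let $T$ be large, and let $W$ be the open $\varepsilon/2$-neighborhood of $U_*^T$. It is a bounded domain in $U^{d^nT}$, at distance at least $\varepsilon/2$ from the curve $\partial U^{d^nT}=f^n(\partial V_r^T)$.

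Apply (3.1) to the polynomials on the segment from $f$ to $g$. It shows that $g^n(\partial V_r^T)$ winds once around each point of $W$. Each $\zeta\in W$ thus has exactly one $g^n$-preimage $\psi_r(\zeta)$ in $V_r^T$, and this preimage is simple.

The maps $\psi_r:W\to U_*^T\Subset W$ are holomorphic, so they uniformly contract the hyperbolic metric of $W$. For each infinite concatenation $x=w_{r_1}w_{r_2}\cdots$ of kept words, the sets $\psi_{r_1}\circ\dots\circ\psi_{r_m}(\overline{U_*^T})$ therefore shrink to a point $z_x$.

The angles of the concatenations beginning with $w_r$ form a compact subset of the open channels of $V_r$. Also $\chi_g/\chi_f\to1$ at infinity. So we may take $T$ so large that, for every $x$, both $g$-rays of $x$ lie in $V_{r_1}^T$ between the $g$-potentials $T/(2d^{2n})$ and $T/2$.

Let $\gamma(x)$ be the part of the first $g$-ray of $x$ between the potentials $T/(2d^n)$ and $T/2$. By uniqueness of preimages, $\psi_{r_1}(\gamma(\sigma^nx))$ is the next part of that ray. Consequently the arcs
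$$\psi_{r_1}\circ\dots\circ\psi_{r_m}\big(\gamma(\sigma^{mn}x)\big),\qquad m\ge0,$$
join up to a gradient line of $G_g$. They contain no singular point, because each is the image of a nonsingular arc under a holomorphic inverse branch of $g^{mn}$.

So the first ray of $x$ is smooth and lands at $z_x$. The same argument applies to the second ray. The two angles are distinct because they lie in different channels. ∎

## 4. The Markov diagram

In this section constants depend only on $d$. For a word $u$ put
$$F(u)=\{y\in X:uy\in X\}.$$
Call $u$ *admissible* if $F(u)\ne\emptyset$. Note that $F(uw)=\{y:wy\in F(u)\}\subset F(w)$.

**Lemma 4.1.** Let $u$ be off-diagonal and $\ell\ge1$. Among the words $w$ of length $\ell$ for which $uw$ is admissible, at most one is diagonal, and at most four off-diagonal ones satisfy $F(uw)\ne F(w)$.

*Proof.* Write $u=(a,b)$. Apply (2.2) to $[a]\times[b]$. It shows that the words $w=(p,q)$ in question form a chain along which $p$ weakly increases and $q$ weakly decreases. So at most one is diagonal. Those with $p<q$ form an initial segment of the chain, and those with $p>q$ form a final segment.

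Let $w=(p,q)$ be neither first nor last in its segment. We show that $F(uw)=F(w)$. The two segments are treated alike, so assume $p<q$. The neighbors $w^\pm=(p^\pm,q^\pm)$ of $w$ satisfy
$$p^-\le p\le p^+<q^+\le q\le q^- .$$
Let $I$ be the interval spanned by $[p^-]$ and $[p^+]$, and $J$ the interval spanned by $[q^+]$ and $[q^-]$. They are disjoint. Choose $y^\pm=(\alpha^\pm,\beta^\pm)\in F(u)$ beginning with $w^\pm$.

Let $z=(\alpha,\beta)\in X$ begin with $w$. Since $w\neq w^\pm$, (2.2) for $I\times J$ gives
$$\alpha^-<\alpha<\alpha^+,\qquad\beta^+<\beta<\beta^- .$$
By (X3), $(a\alpha,b'\beta)\in X$ for some string $b'$ of the same length as $a$. This pair is unlinked with $uy^-$ and $uy^+$. So $b'\beta$ lies in one of the intervals $(a\alpha^-,a\alpha^+)$ and $(b\beta^+,b\beta^-)$. The first would force $\beta\in I$. Hence $b'=b$ and $z\in F(u)$, as required. ∎

Call an admissible word $ew$, where $e$ is a letter, a *state* if

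- $F(ew)\ne F(w)$, or
- $e$ is off-diagonal and $w$ is diagonal or empty.

Nonempty prefixes of states are states.

**There are at most $K:=10d^2$ states of each length.** This is clear for length $1$. For greater lengths, Lemma 4.1 gives at most five states for each off-diagonal first letter. Suppose that $(i,i)w$ is a state. Choose $y\in F(w)\setminus F((i,i)w)$ and $y'\in F((i,i)w)$. By (X3) there is $j\ne i$ such that $F((i,j)w)$ contains $y$ but not $y'$. So $(i,j)w$ is a state too, and the bound follows.

For an admissible off-diagonal word $u$, let $\operatorname{st}(u)$ be its longest suffix that is a state. It exists and is off-diagonal, because the suffix starting at the last off-diagonal letter is a state. Since no longer suffix is a state,
$$F(\operatorname{st}(u))=F(u).$$
Since prefixes of states are states, $\operatorname{st}(uw)=\operatorname{st}(\operatorname{st}(u)w)$ whenever $uw$ is admissible.

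Let $\Gamma=\Gamma_f$ be the directed graph whose vertices are the off-diagonal states. It has an edge $u\to\operatorname{st}(ue)$, labelled $e$, whenever $ue$ is admissible. Paths from $u$ correspond bijectively to words $w$ with $uw$ admissible. The path labelled $w$ ends at $\operatorname{st}(uw)$.

We call the word length $|u|$ the *depth* of the vertex $u$. Depth increases by at most $1$ along an edge.

**Lemma 4.2.** From any vertex, at most five paths of length $\ell$ end at depth greater than $\ell$.

*Proof.* Suppose that $\operatorname{st}(uw)=evw$, where $e$ is a letter and $|w|=\ell$. Then either $vw$ is diagonal, or
$$F(uw)=F(evw)\subsetneq F(vw)\subset F(w).$$
Apply Lemma 4.1. ∎

Let $c_n(f)$ be the number of closed paths of length $n$ in $\Gamma_f$, with a marked starting point. Let $P_n(f)$ be the set of off-diagonal words of length $n$ all of whose powers are admissible. This set is invariant under cyclic rotation.

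**Lemma 4.3.**

1. The label $w$ of a closed path of length $n$ lies in $P_n(f)$. The starting vertex is $\operatorname{st}(w^k)$ for all large $k$, so the label determines the path.
2. All but at most $Kn$ words of $P_n(f)$ label closed paths whose vertices all have depth less than $n$.

*Proof.* (1) If the path starts at $u$, then $u=\operatorname{st}(uw^k)$ for all $k$. For large $k$, the word $u$ is therefore a suffix of $w^k$. So $w$ is off-diagonal and $u=\operatorname{st}(w^k)$.

(2) Exclude the at most $Kn$ rotations of states of length $n$. For any other $w\in P_n(f)$, no factor of $w^\infty$ of length at least $n$ is a state. Thus $\operatorname{st}(w^2)=\operatorname{st}(w)$, and $w$ labels a closed path at this vertex with all depths less than $n$. ∎

**Lemma 4.4.** There is a set $S$ of vertices such that:

1. $S$ contains every vertex whose depth is a power of $2$ (including $1$), and has at most $C$ vertices with depth in each interval $[2^j,2^{j+1})$;
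2. every closed path meets $S$;
3. from any vertex there are at most $Cn^C$ paths of length $n\geq1$ whose interior vertices avoid $S$.

*Proof.* For each $\ell=2^j$, mark the depths in $[\ell,2\ell)$ that are congruent to $\ell$ modulo $\lfloor\ell/(2K)\rfloor+1$. There are at most $2K$ of them. Put all vertices of marked depth into $S$.

Consider a simple closed path that avoids these vertices. Its depths form an interval, so they lie strictly between two consecutive marked depths in some $[\ell,2\ell]$. Its length is therefore at most $K\lfloor\ell/(2K)\rfloor\le\ell/2$.

Repeating its label gives a periodic bi-infinite word. By Lemma 4.3(1), this word contains a state of length $\ell$, namely a prefix of a vertex of the path. Two periodic words with periods at most $\ell/2$ and a common factor of length $\ell$ agree up to a shift [FW]. By Lemma 4.3(1) again, the periodic word determines the vertex set of the path.

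So there are at most $K$ such vertex sets for each $\ell$. Add one vertex of each to $S$. This gives (1) and (2).

For (3), let $u_0,\dots,u_n$ be such a path and let $1\le t<n$. By (2), the vertices $u_t,\dots,u_{n-1}$ are distinct. Their depths are less than $2|u_t|$, since they cannot reach a power of $2$. Hence
$$|u_t|>(n-t)/(2K). \tag{4.1}$$

Suppose that the path is known up to time $t\ge0$, and that $\nu=n-t\ge4K$. Put $\ell=\lfloor\nu/(4K)\rfloor$. By (4.1), $|u_{t+\ell}|>\ell$. By Lemma 4.2 there are at most five choices for the next $\ell$ edges. These edges reduce the remaining time to at most $(1-1/(8K))\nu$.

After $O(\log n)$ such steps, fewer than $4K$ edges remain. Each has at most $d^2$ choices. ∎

**Proposition 4.5.** Let $m\ge2$, $A\ge1$ and $\kappa\ge0$. If $c_n(f)\le An^2e^{\kappa n}$ for $1\le n\le m$, then
$$h(f)\le\kappa+C(d,A)\frac{\log^2m}{m}.$$

*Proof.* Write $h=h(f)$. We may assume $h>1/m$. Let $N$ be the number of admissible words of length $m$ with off-diagonal first letter.

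*Upper bound for $N$.* Such a word is a path of length $m-1$ from a vertex of depth $1$. This vertex lies in $S$, and all depths on the path are at most $m$.

Cut the path at its last visit to the starting vertex. Cut it again at its next visit to $S$, if there is one, and repeat from there. This writes the path as
$$\gamma_1\eta_1\cdots\gamma_k\eta_k,$$
where the $\gamma_i$ are closed and the interior vertices of the $\eta_i$ avoid $S$. Pieces of length zero are allowed.

The $\gamma_i$ start at distinct vertices of $S$, so $k\le C\log m$. For each $k$ there are at most $m^{2k}$ choices of lengths. The hypothesis and Lemma 4.4(3) give
$$N\le d^2\sum_{k\le C\log m}m^{2k}\,(Am^2\cdot Cm^C)^k\,e^{\kappa m}\le e^{\kappa m+C(d,A)\log^2m}.$$

*Lower bound for $N$.* Let $X'\subset X$ consist of the pairs with off-diagonal first letter. By (X1) and (2.1), $\dim_H\pi X'=D(f)$.

Cut each element of $X'$ into blocks, each consisting of $m$ letters and all the diagonal letters immediately following them. Every block begins with an off-diagonal letter. By Lemma 4.1, at most $N$ blocks have any given length $m+j$.

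For $\lambda>0$, the sum of $e^{-\lambda|w|}$ over all concatenations $w$ of $k$ blocks is thus at most
$$\Big(\frac{Ne^{-\lambda m}}{1-e^{-\lambda}}\Big)^k .$$
These words give a cover of $\pi X'$ by intervals of lengths $d^{-|w|}$. If $\lambda<h$, the sums cannot tend to $0$ as $k\to\infty$. Letting $\lambda\uparrow h$ gives
$$N\ge(1-e^{-h})e^{hm}\ge e^{hm}/(2m).$$
Comparing the two bounds proves the proposition. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** If $f,g\in\mathcal B$ and $\|f-g\|\le e^{-C_1n}$, then
$$c_n(f)\le Cn^2e^{nh(g)}\qquad\text{and}\qquad|c_n(f)-c_n(g)|\le Cn^2 .$$

*Proof.* Let $u$ be a vertex of $\Gamma_f$ of depth less than $n$, and let $e$ be an off-diagonal letter. Let $H(u,e)$ be the set of labels beginning with $e$ of closed paths of length $n$ at $u$. Every concatenation $v$ of these labels satisfies $F(uv)=F(u)$. So $H(u,e)$ is a horseshoe, with any $y\in F(u)$.

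Let $M'$ words remain after applying Proposition 3.1, and suppose that $M'\ge2$. Their first digit strings are distinct. So the first angles of their infinite concatenations form a self-similar subset of $B(g)$ of dimension $\log M'/(n\log d)$. Hence $M'\le e^{nh(g)}$.

If $w$ is a remaining word, then the concatenations beginning with $w^k$ also give a set of positive dimension. By (2.1), one of them lies in $X_g$. Hence $w\in P_n(g)$.

Whatever the value of $M'$, we obtain
$$\#H(u,e)\le Ce^{nh(g)},\qquad\#\big(H(u,e)\setminus P_n(g)\big)\le C .$$

There are at most $Knd^2$ pairs $(u,e)$. By Lemma 4.3, all but $Kn$ words of $P_n(f)$ are rotations of words in some $H(u,e)$. Therefore
$$\#P_n(f)\le Cn^2e^{nh(g)},\qquad\#\big(P_n(f)\setminus P_n(g)\big)\le Cn^2 .$$
The same holds with $f$ and $g$ exchanged. Finally, $0\le\#P_n-c_n\le Kn$ by Lemma 4.3. ∎

*Proof of Theorem A.* Since $0\le D\le1$, we may assume that $m=\lfloor\log(1/\delta)/C_1\rfloor$ is at least $2$. Proposition 5.1 holds for all $n\le m$. Proposition 4.5 with $\kappa=h(g)$ gives
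$$h(f)\le h(g)+C\frac{\log^2m}{m}\le h(g)+C'\omega(\delta).$$
Now exchange $f$ and $g$. ∎

Proposition 5.1 with $g=f$, together with Proposition 4.5 as $m\to\infty$, also gives
$$\limsup_{n\to\infty}c_n(f)^{1/n}=e^{h(f)}\qquad\text{whenever }h(f)>0. \tag{5.1}$$

## 6. Proof of Theorem B

For small $|t|$ define
$$\Delta_f(t)=\exp\Big(-\sum_{n\ge1}c_n(f)\frac{t^n}n\Big).$$
By Proposition 5.1 the series converges for $|t|<e^{-h(f)}$. So $\Delta_f$ has no zero in that disc.

**Lemma 6.1.** The function $\Delta_f$ extends holomorphically to the unit disc. For each $r<1$ it satisfies $|\Delta_f(t)|\le C(d,r)$ on $|t|\le r$. If $h=h(f)>0$, then $\Delta_f$ vanishes at $e^{-h}$, with multiplicity at most a constant $k_d$ depending only on $d$.

*Proof. Extension.* Choose $\ell$ with $5^{1/\ell}r<1$. Let $S'$ be the set of all vertices of depth at most $\ell$, so that $\#S'\le K\ell$. By Lemma 4.2, from any vertex there are at most $d^{2\ell}5^{n/\ell}$ paths of length $n$ whose interior vertices avoid $S'$.

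For $u,v\in S'$, let $\mathbf M_{uv}(t)$ be the sum of $t^{\text{length}}$ over such paths of positive length from $u$ to $v$. These entries are holomorphic and uniformly bounded on $|t|\le r$.

Let $c_n'$ count the closed paths of length $n$ that meet $S'$. Splitting a closed path at its visits to $S'$ gives the standard identity
$$\sum_{n\geq1} c_n'\frac{t^n}{n}=\sum_{k\geq1}\frac{\operatorname{tr}\mathbf M(t)^k}{k}.$$
Thus, for small $t$,
$$\Delta_f(t)=\det(I-\mathbf M(t))\,\exp\Big(-\sum_{n\geq1}(c_n-c_n')\frac{t^n}n\Big). \tag{6.1}$$
By Lemma 4.3,
$$0\le c_n-c_n'\le Kn+Kn\,d^{2\ell}5^{n/\ell}.$$
Both factors in (6.1) are therefore holomorphic and bounded by $C(d,r)$ on $|t|\le r$. The second factor has no zeros.

*The zero.* Let $h>0$ and $\tau=e^{-h}$. By (5.1) and Pringsheim's theorem, $-t\Delta_f'/\Delta_f=\sum c_nt^n$ is singular at $\tau$. So $\Delta_f(\tau)=0$.

*Multiplicity.* Take $r=e^{-h/2}$ and $\ell=\lfloor(2\log5)/h\rfloor+1$. The determinant in (6.1) is the product of the factors $\det(I-\mathbf M_{\mathcal C}(t))$ over the strongly connected components $\mathcal C$ of $\Gamma$ that meet $S'$ and contain a closed path.

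For $0<t\le r$, the block $\mathbf M_{\mathcal C}(t)$ is nonnegative and irreducible. Its Perron root $\lambda(t)$ is a simple eigenvalue and is analytic in $t$. We have $\lambda(t)<1$ for $t<\tau$, since $\Delta_f$ has no zero there.

So the factor vanishes at $\tau$ only if $\lambda(\tau)=1$. In that case $\lambda(t)\le t/\tau$ for $t\le\tau$, because the entries have no constant term. Hence $\lambda'(\tau)>0$, and the zero of this factor is simple. It remains to bound the number of components with $\lambda(\tau)=1$.

We claim that such a component has a vertex of depth at least $c\ell$, where $c=c(d)\in(0,1]$. Suppose that its maximal depth is $p\le\ell$; otherwise there is nothing to prove. Then $\mathbf M_{\mathcal C}(t)$ is $t$ times the adjacency matrix of $\mathcal C$, which therefore has spectral radius $e^h>1$. So some vertex has two outgoing edges in $\mathcal C$. Since $\mathcal C$ has at most $Kp$ vertices, every vertex starts at least two paths of length $Kp$ in $\mathcal C$. Thus $e^{hKp}\ge2$. As $\ell\le C(d)/h$, the claim follows.

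Choose powers of two $a\le b$ with
$$a\le\max(1,c\ell)<2a,\qquad \ell\le b<2\ell .$$
The depths in $\mathcal C$ form an interval of integers, and this interval meets $[a,b]$. So it contains $a$ or $b$, or else it is contained in $[a,b]$. By Lemma 4.4(1) and (2), in each case $\mathcal C$ contains a vertex of $S$ with depth in $[a,b]$. Since $b/a\le4/c$, the number of such vertices is bounded in terms of $d$. ∎

*Proof of Theorem B.* Put $h_0=h(f_0)$, $\tau_0=e^{-h_0}$ and $r=e^{-h_0/3}$. In this proof $C$ and $c$ may depend on $f_0$.

Let $f,g\in\mathcal B$ be distinct and close to each other, and put $m=\lfloor\log(1/\|f-g\|)/C_1\rfloor$. By Proposition 5.1, the polynomial
$$\Pi(t)=\sum_{n\le m}\big(c_n(f)-c_n(g)\big)\frac{t^n}{n}$$
satisfies $|\Pi|\le C$ on $|t|\le r$. The function $\Delta_g-e^\Pi\Delta_f$ is bounded there and vanishes to order at least $m$ at $0$. By the Schwarz lemma,
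$$|\Delta_g(t)-e^{\Pi(t)}\Delta_f(t)|\le Ce^{-h_0m/3}\qquad\text{for }|t|\le e^{-2h_0/3}. \tag{6.2}$$

Choose a closed disc $\mathbb B$ centered at $\tau_0$ within this range, containing no other zero of $\Delta_{f_0}$. Let $k\le k_d$ be the multiplicity of $\tau_0$.

Apply (6.2) with $f=f_0$, and use Rouché's theorem. For $g$ near $f_0$, the function $\Delta_g$ has exactly $k$ zeros $\tau_1,\dots,\tau_k$ in $\mathbb B$, and $|\Delta_g|\ge c$ on $\partial\mathbb B$. The minimum principle for $\Delta_g(t)/\prod(t-\tau_i)$ gives
$$|\Delta_g(t)|\ge c\prod_{i=1}^k|t-\tau_i|\qquad(t\in\mathbb B).$$

Now let $f$ and $g$ both be near $f_0$, with $h(f)\ge h(g)$. By Theorem A, the zero $\tau=e^{-h(f)}$ of $\Delta_f$ lies in $\mathbb B$. Also $|\tau_i|\ge e^{-h(g)}\ge\tau$ for each $i$. So (6.2) gives
$$c\,\big(e^{-h(g)}-e^{-h(f)}\big)^k\le|\Delta_g(\tau)|\le Ce^{-h_0m/3}.$$
Hence
$$h(f)-h(g)\le C\|f-g\|^{h_0/(3C_1k_d)}.$$
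The number $3C_1k_d$ depends only on $d$ and $R$. ∎

## 7. Proof of Theorem C

### 7.1. A family in the shift locus

Let $\theta=01\ldots$ be a sequence of zeros and ones, read in base $d$. Say that $f\in\mathcal P_d$ has *type $\theta$* if all its critical points have potential $1$, and the sets of angles of the rays ending at its critical points are
$$\{0\theta,1\theta\}\qquad\text{and, if }d\ge3,\qquad\{2/d,\dots,(d-1)/d,\,0\}.$$
These sets form a critical portrait. Every critical portrait is realized by a polynomial in $\mathcal P_d$ whose critical points all have a prescribed positive potential ([Ki], building on work of Goldberg). So every type occurs.

For such $f$, the set $\{G<1\}$ has $d$ components, each mapped conformally onto the disc $\{G<d\}$. A point of the Julia set is determined by its itinerary among these components. The components correspond to the $d$ sets of angles
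$$(0\theta,1\theta),\qquad(0,2/d)\setminus[0\theta,1\theta],\qquad(i/d,(i+1)/d)\quad(2\le i<d).$$

Hence two angles whose orbits avoid $0$ and $\theta$ have smooth rays, and these land together exactly when every letter $(i,j)$ of the pair obeys the following rule.

> **(R)** Either $i=j\ge2$; or $i,j\in\{0,1\}$, and $i\ne j$ holds if and only if $\theta$ lies between the two angles of the tail following this letter.

Let $\mu$ be the substitution $0\mapsto01$, $1\mapsto10$. It preserves lexicographic order. Put $A_k=\mu^k(0)$, and let
$$\theta_*=\lim A_k=01101001\ldots$$
be the Thue–Morse sequence. A bar denotes the exchange of $0$ and $1$. Let $f_*$ have type $\theta_*$.

**Lemma 7.1.** $D(f_*)=0$.

*Proof.* For $d=2$, $\theta_*$ is the Feigenbaum angle, which is associated to the main molecule of the Mandelbrot set. Bruin and Schleicher [BS, §§2.4 and 3.2] prove that for such a parameter angle, the angles sharing their itinerary with another angle form a set of dimension $0$.

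For general $d$, take a pair in $X_{f_*}$ with off-diagonal first letter. By (R), its off-diagonal letters have digits $0$ and $1$, and the diagonal stretch following each of them spells a prefix of $\theta_*$. So both sequences are binary and obey (R) for $d=2$. Reading binary sequences in base $d$ multiplies dimensions by $\log2/\log d$. Now apply (X1) and (2.1). ∎

**Lemma 7.2.** For $\theta$ near $\theta_*$ there is $f_\theta$ of type $\theta$ with $\|f_\theta-f_*\|\le C|\theta-\theta_*|$.

*Proof.* Put $\varepsilon=|\theta-\theta_*|$. Let $v$ be the critical value of $f_*$ with Böttcher coordinate $e^{d+2\pi i\theta_*}$, and fix a small disc $N$ around it. Choose a diffeomorphism $\phi$ that is the identity outside $N$, is $O(\varepsilon)$-close to the identity in $C^1$, and sends $v$ to the point with coordinate $e^{d+2\pi i\theta}$.

The map $\phi\circ f_*$ is holomorphic outside $f_*^{-1}(N)$, and each of its orbits visits $f_*^{-1}(N)$ at most once. So it has an invariant Beltrami form of norm $O(\varepsilon)$ that vanishes on $\{G>3/2\}$. Let $\Psi(z)=z+O(1/z)$ integrate this form. Then $\Psi=\mathrm{id}+O(\varepsilon)$ on compact sets. So
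$$f_\theta=\Psi\circ\phi\circ f_*\circ\Psi^{-1}$$
lies in $\mathcal P_d$ and is $O(\varepsilon)$-close to $f_*$.

On $\{G>3/2\}$ the map $\Psi$ is a conformal conjugacy and preserves Böttcher coordinates. The critical values of $f_\theta$ thus have coordinates $e^{d+2\pi i\theta}$ and, if $d\ge3$, $e^d$. The lifts of their rays are small deformations of those for $f_*$. So $f_\theta$ has type $\theta$. ∎

### 7.2. A large horseshoe

For $k\ge2$, call a binary string $v$ *$k$-good* if the following holds for both $Z=A_k$ and $Z=\bar A_k$: every factor of $vZ$ of length $2^k$ that starts inside $v$ is lexicographically smaller than $A_k$ or larger than $\bar A_k$.

Note that $A_k$ begins with $011$ and $\bar A_k$ with $100$. We use three facts.

- The empty string is $k$-good, and $\bar v$ is $k$-good whenever $v$ is.
- If $v$ is $k$-good, then $\mu(v)$ is $(k+1)$-good. Factors aligned with the blocks of $\mu$ are $\mu$-images of factors of $vZ$. The others begin with $001$, $010$, $101$ or $110$.
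- If $v$ is $k$-good and is empty or begins with $0$, then $0v$ is $k$-good. The new factor begins with $00$ or $010$.

Let $k=4p$ with $p\ge1$. By these facts, for all positive integers $n_0,\dots,n_p$ the string
$$v=0^{n_0}\mu\big(0^{n_1}\mu(\cdots\mu(0^{n_p})\cdots)\big)=A_0^{n_0}A_1^{n_1}\cdots A_p^{n_p}$$
is $k$-good. The string determines the $n_j$: its initial run of zeros has length $n_0+1$, and one then undoes $\mu$ and repeats.

Choose $n_1,\dots,n_p$ freely in $\{1,\dots,2^p\}$. They contribute length at most $2^{2p+1}\le2^k-3$. Then choose $n_0\ge3$ so that $|v|=2^k$. This gives a set $\mathcal V$ of $2^{p^2}$ strings, all $k$-good and beginning with $000$.

Put
$$Y=A_k111,\qquad\theta_k=Y1000\ldots$$
The string $A_k$ contains no factor $111$, and it ends in $0$ because $k$ is even. So $111$ occurs in $Y$ only at the end. Since $Y$ begins with $0$, no proper nonempty suffix of $Y$ is a prefix of $Y$.

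For $v_1,v_2,\ldots\in\mathcal V$ consider the pair
$$\alpha=v_1\,Y\,1\;v_2\,Y\,1\cdots,\qquad\beta=\bar v_1\,Y\,0\;\bar v_2\,Y\,0\cdots .$$
These sequences are not eventually constant, so their orbits avoid $0$ and $\theta_k$. We check (R) for $\theta=\theta_k$, according to where the tail starts.

1. *In a block $(v_i,\bar v_i)$.* One angle begins with $0$, and is smaller than $\theta_k$ by goodness. The other begins with $1$, and is larger. The preceding letter is off-diagonal.
2. *At the first letter of $(Y,Y)$.* The tail is $(Y1\ldots,Y0\ldots)$, and $\theta_k$ lies between its angles. The preceding letter is off-diagonal.
3. *At a later letter of $(Y,Y)$.* Both angles begin with a proper suffix of $Y$, which is not a prefix of $\theta_k$. So $\theta_k$ does not lie between them. The preceding letter is diagonal.
4. *At the letter $(1,0)$ after $(Y,Y)$.* The tail is $(1000\ldots,0111\ldots)$, and both angles exceed $\theta_k=0110\ldots$. The preceding letter is diagonal.

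So all these angles $\alpha$ lie in $B(f_{\theta_k})$. They are the infinite concatenations of $2^{p^2}$ distinct strings of length $2^{k+1}+4$. Therefore, for large $k$,
$$D(f_{\theta_k})\ge\frac{p^2\log2}{(2^{k+1}+4)\log d}\ge c\,\frac{k^2}{2^k}.$$
By Lemma 7.2, $\|f_{\theta_k}-f_*\|\le Cd^{-2^k}$.

Given a small $\delta$, take the least $k\in4\mathbb N$ with $Cd^{-2^k}\le\delta$. Then $2^k$ is comparable to $\log(1/\delta)$, so $k^2/2^k$ is comparable to $\omega(\delta)$. Together with Lemma 7.1, this proves Theorem C. ∎
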